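\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\one}{\mathbf{1}}
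\newcommand{\sph}{\mathbf{S}}
\newcommand{\sma}{\wedge}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title[Strictly commutative input for the Segal machine]{Strictly commutative input for the Segal machine realizes every chromatic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric monoidal Segal machine of Guillou, May, Merling, and Osorno turns strictly commutative monoids in $\sF$-$G$-spaces into commutative ring $G$-spectra. By a theorem of Lawson, it misses some augmented connective rings even when $G$ is trivial. We prove that this failure is invisible at every positive chromatic height. For a finite group $G$ and an augmented commutative ring $G$-spectrum $R$, there is a strictly commutative input whose output is $T(n)$-equivalent to $R$, norms included, for all primes and all $n\geq 1$ at once. At a single height the input can be a commutative $G$-monoid with zero. In particular every $K(n)$-local $E_\infty$ ring, Lubin--Tate theory for example, is the localized suspension spectrum of a strictly commutative topological semigroup with zero. The main step is a rectification theorem for the left adjoint of the Bousfield--Kuhn functor.
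\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Segal's machine \cite{Seg} makes spectra out of functors on the category $\sF$ of finite based sets. Such functors have a smash product \cite{Lyd}. For a finite group $G$, Guillou, May, Merling, and Osorno \cite{GMMO} built a version $\bS_G$ of the machine that respects both equivalences and the symmetry of this product. It takes a strictly commutative monoid in $\sF$-$G$-spaces to a commutative orthogonal ring $G$-spectrum, and thus to a ring with norms. Their examples are suspension spectra and Eilenberg--Mac\,Lane spectra. One wants to know what else comes out.

The evidence has suggested that very little does. A connected commutative topological monoid is a product of Eilenberg--Mac\,Lane spaces, a fact that underlies Lewis's theorem on the limits of symmetric monoidal categories of spectra \cite{Lew}. Lawson \cite{Law} proved that the free $E_\infty$ ring on a class of degree zero is not the spectrum of any commutative monoid in $\sF$-spaces. Multiplicative constructions of $K$-theory accordingly start from input that commutes only up to coherent isomorphism, as in \cite{GMMO2}. The familiar periodic rings with strictly commutative models all come from Eilenberg--Mac\,Lane spaces. Snaith \cite{Sna} obtained $KU$ from $\mathbb{C}P^\infty$, and the analogues at higher heights \cite{Wes,CSY} give the cyclotomic extensions of the local sphere.

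We show that, at each positive chromatic height, \emph{every} augmented commutative ring $G$-spectrum $R$ has a strictly commutative model. Given a prime $p$ and $n\geq 1$, there is a commutative $G$-monoid with zero whose suspension spectrum is $T(n)$-equivalent to $R$ as a ring with norms (Theorem~\ref{one}). In general no single monoid serves at two heights. However, there is a single commutative monoid $X$ in $\sF$-$G$-spaces such that $\bS_GX$ is $T(n)$-equivalent to $R$ for all $p$ and all $n\geq 1$ (Theorem~\ref{all}). Every ring $R$ is the augmentation ideal of its product with the sphere, so the machine reaches every positive chromatic layer of every commutative ring $G$-spectrum.

As far as we know, this is new even for the trivial group. There it says that every $T(n)$-local $E_\infty$ ring, with its unit forgotten, is $L_{T(n)}\Sigma^\infty M$ for a strictly commutative semigroup $M$ with zero. We can even arrange that $x^2=0$ for all $x\in M$. The additive statement, that every spectrum is $T(n)$-equivalent to a suspension spectrum, is due to Kuhn and Bousfield; see \cite{Bou01} and \cite[\S6]{Kuh08}.

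The reason for the theorem is easy to state. Strict and coherent commutativity differ only where two factors of a product coincide. The left adjoint $\Theta$ of the Bousfield--Kuhn functor takes direct sums of spectra to wedges of spaces, up to localization. This forces the diagonals of its values to be null, in an essentially unique way if we insist on naturality. We may therefore declare every product with a repeated factor to be zero. The rectification theorem of \S\ref{rect} makes this precise for algebras over any operad of sets without constants.

We state the main theorems in \S\ref{defs}. In \S\ref{theta} we make $\Theta$ multiplicative, by a variant of Shi's description of $T(n)$-local spectra as a costabilization \cite{Shi}. The rectification in \S\ref{rect} rests on a form of Pirashvili's vanishing lemma \cite{Pir}. In \S\ref{bar} we build $\sF$-$G$-spaces with prescribed fixed points and norms, using May's bar construction \cite{May} in the manner of Elmendorf \cite{Elm}. The proofs are completed in \S\ref{proofs}, where we adapt Wimmer's description \cite{Wim} of commutative ring $G$-spectra away from the order of $G$. Examples, and the limits of the theorems, are in \S\ref{examples}.

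\section{Definitions, conventions, and the realization theorems}\label{defs}

\subsection{The relevant categories of spaces and spectra}
Throughout, $G$ is a finite group. We make point-set constructions with based simplicial sets and realize them without comment when spaces are wanted. We make homotopy coherent constructions in $\infty$-categories \cite{HTT,HA}. Unless we say otherwise, a prime $p$ and an integer $n\geq 1$ are fixed. Our notation is as follows.
\begin{itemize}
\item $\cS_*$, $\Sp$, and $\Sp_G$ are the $\infty$-categories of based spaces, spectra, and genuine $G$-spectra.
\item $T(n)$ is the telescope of a $v_n$ self-map of a finite $p$-local spectrum of type $n$, and $L$ is $T(n)$-localization.
\item $\cD$ is the $\infty$-category of $T(n)$-local spectra, with localized smash product $\otimes$ and unit $\one$. We write $F=L\Sigma^\infty\colon\cS_*\to\cD$.
\item $\Com_G$ is the $\infty$-category of \emph{commutative ring $G$-spectra}, obtained from commutative monoids in orthogonal $G$-spectra by inverting the stable equivalences. A ring is \emph{augmented} if it is given a map to the sphere $S_G$.
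\end{itemize}

\begin{defn}
A map $f$ of $G$-spectra is a \emph{$T(n)$-equivalence} if $L\Phi^Hf$ is an equivalence for all $H\subset G$, where $\Phi^H$ denotes geometric fixed points. Two commutative ring $G$-spectra are \emph{$T(n)$-equivalent} if they are joined by a chain of $T(n)$-equivalences in $\Com_G$.
\end{defn}

It is the same to ask that $f\sma T(n)$ be an equivalence, or that $f$ be a $T(n)$-equivalence on all categorical fixed points. A $T(n)$-equivalence is also a $K(n)$-equivalence.

\subsection{Strictly commutative input}
An \emph{$\sF$-$G$-space} is a functor $X$ from $\sF$ to based simplicial $G$-sets that sends the one point set to a point. We regard $X$ as defined on all finite based sets $J$, and we apply it degreewise to simplicial sets. If $J$ is an $H$-set, then $H$ acts diagonally on $X(J)$. We write $X(\sph)$ for the orthogonal $G$-spectrum given by evaluating the prolongation of $X$ on spheres. A based $G$-space $N$ gives the $\sF$-$G$-space ${}^\bullet N$ with ${}^\bullet N(J)=J\sma N$, and ${}^\bullet N(\sph)=\Sigma_G^\infty N$.

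\begin{defn}
A \emph{commutative $G$-monoid with zero} is a commutative monoid $N$ in based simplicial $G$-sets under $\sma$; the basepoint is its zero. Without the unit, we speak of a \emph{commutative $G$-semigroup with zero}. A \emph{commutative $\sF$-$G$-ring} is a commutative monoid in $\sF$-$G$-spaces under Day convolution. Thus it has a natural product
\[ X(J)\sma X(J')\longrightarrow X(J\sma J') \]
that is strictly associative, commutative, and unital.
\end{defn}

Here is what we need to know about the machine.

\begin{thm}[\cite{GMMO}]\label{machine}
The functor $\bS_G$ from $\sF$-$G$-spaces to orthogonal $G$-spectra is lax symmetric monoidal. There are natural equivalences
\[ \mu\colon\Sigma_G^\infty N\to\bS_G({}^\bullet N)\qquad\text{and}\qquad\varepsilon\colon\bS_GX\to X(\sph) \]
such that $\mu$ is a monoidal transformation and $\varepsilon\mu=\id$.
\end{thm}

The claims about $\bS_G$ and $\mu$ are in \cite[\S\S5--6]{GMMO}. That $\varepsilon$ is an equivalence is a case of the invariance theorem of \cite[\S2]{GMMO}. It applies because realizations of simplicial $\sF$-$G$-sets are proper: the relevant degeneracy maps are realizations of injections.

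\subsection{Statement of the realization theorems}

\begin{thm}[Realization at one height]\label{one}
Fix $p$ and $n\geq 1$. The following conditions on a commutative ring $G$-spectrum $R$ are equivalent.
\begin{enumerate}
\item[(i)] $R$ is $T(n)$-equivalent to $\Sigma_G^\infty N$, and hence to $\bS_G({}^\bullet N)$, for some commutative $G$-monoid with zero $N$.
\item[(ii)] $R$ is $T(n)$-equivalent to an augmented ring or to the zero ring.
\end{enumerate}
\end{thm}

\begin{thm}[Realization at all heights]\label{all}
For each prime $p$ and each $n\geq 1$, let $R_{p,n}$ be an augmented commutative ring $G$-spectrum. There is a commutative $\sF$-$G$-ring $X$ such that, for all $p$ and $n$, the ring $\bS_GX$ is $T(n)$-equivalent at $p$ to $R_{p,n}$.
\end{thm}

No connectivity or finiteness is assumed. The case of most interest has $R_{p,n}=S_G\times R$ for one arbitrary ring $R$.

\section{The left adjoint of the Bousfield--Kuhn functor}\label{theta}

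\subsection{Recollections about $\Theta$}
Choose a simply connected finite suspension $V$ of type $n+1$ whose reduced homology is $p$-torsion. Let $\cC\subset\cS_*$ be the full subcategory of spaces $Z$ with $\Map_*(V,Z)\simeq *$. It is an accessible localization of $\cS_*$, and the localized smash product makes it presentably symmetric monoidal. Since $V$ is $T(n)$-acyclic, $F$ factors through a symmetric monoidal functor $F\colon\cC\to\cD$ that preserves colimits.

\begin{thm}[Bousfield \cite{Bou01}, Heuts \cite{Heu}]\label{bous}
There is a functor $\Theta\colon\cD\to\cC$ that preserves colimits, takes simply connected values, and satisfies $F\Theta\simeq\id$.
\end{thm}

Indeed, the Bousfield--Kuhn functor $\Phi_n$ has a left adjoint $\Theta$ when it is restricted to a certain full subcategory of $\cC$ \cite[Theorem 2.3]{Heu}. That subcategory consists of highly connected spaces and is closed under colimits in $\cC$; see \cite[\S2]{EHMM}. The equivalence $F\Theta\simeq\id$ is adjoint to $\Phi_n\Omega^\infty\simeq\id$.

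\subsection{The proof that $\Theta$ is symmetric monoidal}
The following is a multiplicative form of the main result of \cite{Shi}, and it may be known to experts.

\begin{prop}\label{monoidal}
The functor $\Theta$ has a nonunital symmetric monoidal structure for which $F\Theta\simeq\id$ as nonunital symmetric monoidal functors.
\end{prop}

\begin{proof}
Being a symmetric monoidal localization of $\Sp$, the $\infty$-category $\cD$ is an idempotent algebra in presentable $\infty$-categories \cite[\S4.8.2]{HA}. Thus $\cD$-modules form a full subcategory that is closed under binary tensor products. Its inclusion has the right adjoint $\Fun^L(\cD,-)$, and the counit is evaluation at $\one$. By \cite[Proposition 2.2.1.1]{HA}, $\cE=\Fun^L(\cD,\cC)$ is therefore nonunital symmetric monoidal, and so is the functor
\[ u\colon\cE\to\cC,\qquad u(e)=e(\one). \]

We claim that $Fu\colon\cE\to\cD$ is an equivalence with inverse $h(E)=\Theta(E\otimes-)$. Clearly $Fuh=F\Theta\simeq\id$. A colimit preserving functor on $\cC$ with pointed target is determined by its value on the unit. Hence
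\[ e(FZ)\simeq Z\sma e(\one), \]
naturally in $e\in\cE$ and $Z\in\cC$. We apply this first to $e$ and then to $\Theta(E\otimes-)$:
\[ e(E)\simeq e(F\Theta E)\simeq\Theta E\sma e(\one)\simeq\Theta(E\otimes Fe(\one)). \]
This says that $hFu\simeq\id$ and proves the claim. The inverse $h$ of $Fu$ inherits a nonunital symmetric monoidal structure, and $\Theta=uh$.
\end{proof}

The inclusion $\cC\subset\cS_*$ is lax symmetric monoidal. We usually regard $\Theta$ as a nonunital lax symmetric monoidal functor $\cD\to\cS_*$, and we still have $F\Theta\simeq\id$.

\subsection{The spectrum of the $\sF$-space $\Theta(E\sma-)$}
The space $\Theta E$ has unwanted homology at heights above $n$. The next result shows that the Segal machine removes it. It is needed only for Theorem~\ref{all}.

\begin{prop}\label{purify}
Let $E\in\cD$, and define an $\sF$-space $Y$ by $Y(J)=\Theta(E\sma J)$.
\begin{enumerate}
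\item[(i)] The map $\Sigma^\infty Y(S^0)\to Y(\sph)$ is a $T(n)$-equivalence.
\item[(ii)] If $T'$ is the telescope of height $m\geq 1$ at a prime $q$ and $(q,m)\neq(p,n)$, then $Y(\sph)$ is $T'$-acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
The $k$th space of $Y(\sph)$ is the realization of $Y(S^k_\bullet)$. Therefore a levelwise homology isomorphism of $\sF$-spaces, for any homology theory, induces a homology isomorphism of spectra. Since $F\Theta\simeq\id$, the map $J\sma Y(S^0)\to Y(J)$ is a $T(n)$-equivalence. This gives (i).

Suppose that $q\neq p$ or $m<n$. Then $V$ is $T'$-acyclic, so $F'=L_{T'}\Sigma^\infty\Theta$ preserves colimits. Hence $L_{T'}(F'(E')\sma T')\simeq F'(L(E'\sma T'))$ for all $E'\in\cD$. This is zero since $T(n)\sma T'\simeq 0$. Thus each $Y(J)$ is $T'$-acyclic, and so is $Y(\sph)$.

Now suppose that $q=p$ and $m>n$. A levelwise fiber sequence of $\sF$-spaces whose base is levelwise connected gives a fiber sequence of spectra \cite[Theorem B.4]{BF}. Call an $\sF$-space \emph{short} if its values are connected, have abelian fundamental groups, and have no homotopy above some fixed degree. The Postnikov layers of a short $\sF$-space are equivalent to functors into simplicial abelian groups, whose spectra are $H\mathbb{Z}$-modules. The spectrum of a short $\sF$-space is therefore $T'$-acyclic.

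Let $d=\dim V$, and let $Y'\to Y\to Y''$ be the levelwise fiber sequence in which $Y'$ is the $d$-connected cover. Then $Y''$ is short. Since $Y$ takes values in $\cC$,
\[ \Map_*(V,Y')\simeq\Omega\Map_*(V,Y''). \]
The left side is connected, and the right side is a loop space with no homotopy above degree $d$. Thus $\Map_*(V,Y')$ is short too. The functor $\Map_*(V,-)$ commutes with realizations of simplicial $d$-connected spaces \cite[Proposition 4.2]{EHMM}. Hence the spectrum of $\Map_*(V,Y')$ is $DV\sma Y'(\sph)$, where $DV$ is the dual of $V$. Since $V$ has type $n+1\leq m$, the spectra $T'\sma DV$ and $T'$ have the same Bousfield class. We conclude that $Y'(\sph)$ is $T'$-acyclic, and hence so is $Y(\sph)$.
\end{proof}

\section{The rectification theorem}\label{rect}

\subsection{Statement of the rectification theorem}
By an \emph{operad} we mean a small colored symmetric operad of sets with no operations of arity zero. We write $\Alg_\sO(\cD)$ and $\Alg_\sO(\cS_*)$ for the $\infty$-categories of homotopy coherent algebras over $\sO$. A \emph{strict} $\sO$-algebra consists of based simplicial sets $Z_i$, one for each color $i$, and maps
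\[ \sO(i_1,\dots,i_k;i)_+\sma Z_{i_1}\sma\dots\sma Z_{i_k}\longrightarrow Z_i \]
that satisfy the usual identities on the nose.

\begin{defn}
A strict $\sO$-algebra is \emph{alternating} if each operation sends $(z_1,\dots,z_k)$ to the basepoint whenever two of the $z_s$ have the same color and are equal. Let $\Alt_\sO$ be the $\infty$-category obtained from alternating algebras by inverting the weak equivalences.
\end{defn}

For the commutative operad, an alternating algebra is a commutative semigroup with zero in which $x^2=0$. In general, alternating algebras are the simplicial objects in a variety of algebras. Thus the forgetful functor from $\Alt_\sO$ to families of based spaces is conservative and preserves realizations, and its left adjoint is the degreewise free algebra functor \cite[\S\S5.5.8--5.5.9]{HTT}.

\begin{thm}[Rectification theorem]\label{rectify}
For every operad $\sO$, the functor
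\[ \Theta\colon\Alg_\sO(\cD)\longrightarrow\Alg_\sO(\cS_*) \]
factors through $\Alt_\sO$. Therefore $F\colon\Alt_\sO\to\Alg_\sO(\cD)$ has a section.
\end{thm}

The second statement follows from the first by Proposition~\ref{monoidal}. We prove the first for all operads and all algebras at once. It is this extra naturality that makes the obstructions vanish.

\subsection{The comparison of two monads}
Let $\bE$ and $\bA$ be the monads on families of based spaces whose algebras are $\Alg_\sO(\cS_*)$ and $\Alt_\sO$. The forgetful functor gives a map of monads $\bE\to\bA$. For a surjection $\pi\colon\{1,\dots,k\}\to\{1,\dots,j\}$ and families $Z^1,\dots,Z^j$, define a family by
\begin{equation}\label{omega}
\omega_\pi(Z^1,\dots,Z^j)_i=\bigvee_{i_1,\dots,i_j}\sO(i_{\pi(1)},\dots,i_{\pi(k)};i)_+\sma Z^1_{i_1}\sma\dots\sma Z^j_{i_j}.
\end{equation}
This preserves colimits in each variable. Write $\omega_\pi(Z)=\omega_\pi(Z,\dots,Z)$, and write $\omega_k$ when $\pi$ is the identity. We identify a partition of $\{1,\dots,k\}$ with the surjection onto its set of blocks.

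\begin{lem}\label{cofiber}
There is a cofiber sequence $\bD Z\to\bE Z\to\bA Z$, natural in $\sO$ and $Z$, in which
\[ \bE Z=\bigvee_{k\geq 1}\omega_k(Z)_{h\Sigma_k}\qquad\text{and}\qquad
\bD Z=\bigvee_{k\geq 2}\Big(\colim_\pi\omega_\pi(Z)\Big)_{h\Sigma_k}. \]
The colimit is a homotopy colimit over the partitions of $\{1,\dots,k\}$ with fewer than $k$ blocks.
\end{lem}

\begin{proof}
The formula for $\bE$ is the usual one \cite[\S3.1.3]{HA}. Represent $Z$ by simplicial sets. A simplex of $\omega_k(Z)$ other than the basepoint is an operation together with a list $(z_1,\dots,z_k)$ of simplices. Diagonal maps embed $\omega_\pi(Z)$ as the subcomplex of lists that are constant on the blocks of $\pi$. The subcomplexes for partitions with fewer than $k$ blocks are closed under intersection, so their union $\Delta_k$ is their homotopy colimit. The free alternating algebra is $\bigvee_k(\omega_k(Z)/\Delta_k)/\Sigma_k$. The action of $\Sigma_k$ on $\omega_k(Z)/\Delta_k$ is free away from the basepoint, so its orbits are its homotopy orbits.
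\end{proof}

We now let the operad vary. Let $\Op$ be the ordinary category of operads. Restriction makes $\Alg_\sO(\cD)$ contravariant in $\sO$. Let $\cB\to\Op$ be the resulting cartesian fibration. Its objects are pairs $(\sO,R)$, and a map $(\sO,R)\to(\sO',R')$ consists of $f\colon\sO\to\sO'$ and $R\to f^*R'$. Let $\cB'$ be the $\infty$-category of triples $(\sO,R,i)$ with $i$ a color of $\sO$, and put
\[ \cX=\Fun(\cB',\cS_*). \]
Since $\cB$ is large, we allow the values to lie in a larger universe, so that $\cX$ is presentable there. This is harmless, since the algebras we construct have small underlying spaces.

Families of based spaces, coherent algebras, and alternating algebras also form cartesian fibrations over $\Op$. Functors over $\Op$ from $\cB$ to the first of these are the objects of $\cX$. Let $\cX^{h}$ and $\cX^{\mathrm{alt}}$ consist of the functors over $\Op$ from $\cB$ to the other two. The forgetful functors preserve cartesian edges and have fiberwise left adjoints, so they have left adjoints relative to $\Op$ \cite[Proposition 7.3.2.6]{HA}. Colimits in these functor categories are computed pointwise. By the Barr--Beck theorem, $\cX^h$ and $\cX^{\mathrm{alt}}$ are the algebras over monads $\bE$ and $\bA$ on $\cX$ that are computed separately at each $(\sO,R)$. The functors $\omega_\pi$ and $\bD$ act on $\cX$ in the same way, and Lemma~\ref{cofiber} holds there.

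The functor $\Theta$ gives an $\bE$-algebra $\mathsf{M}$ in $\cX$, with
\[ \mathsf{M}(\sO,R,i)=\Theta R_i. \]
To prove Theorem~\ref{rectify}, it suffices to extend its structure to that of an $\bA$-algebra, since we can then restrict to the fiber of $\cB$ over $\sO$.

\subsection{The proof that degenerate cells map trivially}

\begin{defn}
The \emph{cells} are the objects of $\cX$ that are built from $\mathsf{M}$ by finitely many applications of the functors $\omega_\pi$. A cell is \emph{degenerate} if it can be built in such a way that at least one of the $\pi$ used is not a bijection.
\end{defn}

We need the following form of Pirashvili's lemma \cite{Pir}.

\begin{lem}\label{pir}
Let $\mathcal{Y}$ be a pointed $\infty$-category with finite coproducts. Let $K\colon\cD\to\mathcal{Y}$ preserve finite coproducts, and let $B\colon\cD\times\cD\to\mathcal{Y}$ vanish whenever either variable is zero. Then the space of natural maps $K(E)\to B(E,E)$ is contractible.
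\end{lem}

\begin{proof}
If $\lambda$ is left adjoint to $\rho$, then
\begin{equation}\label{adj}
\Nat(K\circ\rho,B)\simeq\Nat(K,B\circ\lambda).
\end{equation}
The diagonal of $\cD$ is left adjoint to $\oplus$, and $K\circ\oplus$ is the coproduct of $K\circ\mathrm{pr}_1$ and $K\circ\mathrm{pr}_2$. The space in question is therefore
\[ \Nat(K\circ\mathrm{pr}_1,B)\times\Nat(K\circ\mathrm{pr}_2,B). \]
The projections have left adjoints that insert zero in the other variable. By \eqref{adj} again, both factors are contractible.
\end{proof}

\begin{prop}\label{local}
If $C$ is a degenerate cell, then $\Map_\cX(C,\mathsf{M})$ is contractible.
\end{prop}

\begin{proof}
By induction on the construction of a cell $C$, we define an operad $\sP$ with a \emph{root} color $r$ and \emph{leaf} colors $l_1,\dots,l_m$ such that, naturally,
\begin{equation}\label{cell}
C(\sO,R,i)\simeq\bigvee_{f\colon\sP\to\sO,\ f(r)=i}\Theta R_{f(l_1)}\sma\dots\sma\Theta R_{f(l_m)}.
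\end{equation}
For $C=\mathsf{M}$, the operad $\sP$ has one color $r=l_1$ and only the identity operation. For $C=\omega_\pi(C_1,\dots,C_j)$, take the disjoint union of the operads $\sP_t$ of the $C_t$, with all of their leaves. Adjoin a new color $r$, and freely adjoin an operation $(r_{\pi(1)},\dots,r_{\pi(k)})\to r$, where $r_t$ is the root of $\sP_t$. Then \eqref{cell} follows from \eqref{omega}.

The operad $\sP$ is free. No generator has a leaf as its output, and each other color is the output of exactly one generator. Hence the operations with output $r$ whose inputs are all leaves form a single free orbit under permutation of the inputs. Let $a_s\geq 1$ be the number of inputs of color $l_s$ in such an operation. If the construction of $C$ uses a $\pi$ that is not a bijection, then some $a_s$ is at least $2$. For $E=(E_1,\dots,E_m)\in\cD^m$, let $R(E)$ be the free $\sP$-algebra on the family with $E_s$ in color $l_s$ and zero in the other colors. Our description of the operations gives
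\[ R(E)_r\simeq E_1^{\otimes a_1}\otimes\dots\otimes E_m^{\otimes a_m}. \]

Let $\cB_\sP$ be the $\infty$-category of triples $(\sO,R,f)$ with $f\colon\sP\to\sO$. Define
\[ q\colon\cB_\sP\to\cB'\qquad\text{and}\qquad\mathrm{ev}\colon\cB_\sP\to\cD^m \]
by $q(\sO,R,f)=(\sO,R,f(r))$ and $\mathrm{ev}(\sO,R,f)=(R_{f(l_s)})_s$. Put $K(E)=\bigwedge_s\Theta E_s$. Since $q$ is a left fibration with discrete fibers, \eqref{cell} says that $C$ is the left Kan extension of $K\circ\mathrm{ev}$ along $q$. The functor $\mathrm{ev}$ has the left adjoint $E\mapsto(\sP,R(E),\id)$. Using \eqref{adj}, we obtain
\[ \Map_\cX(C,\mathsf{M})\simeq\Nat(K\circ\mathrm{ev},\mathsf{M}\circ q)\simeq
\Nat_{\cD^m}\Big(\bigwedge_s\Theta E_s,\ \Theta\Big(\bigotimes_sE_s^{\otimes a_s}\Big)\Big). \]

The target takes values in $\cC$, so we may replace the source by its localization. As a functor to $\cC$, the source then preserves coproducts in each variable. Choose $s$ with $a_s\geq 2$. In the variable $E_s$, the target is the diagonal of the functor of $(E',E'')$ obtained by replacing $E_s^{\otimes a_s}$ with $E'\otimes(E'')^{\otimes(a_s-1)}$. This functor vanishes when $E'$ or $E''$ is zero. Lemma~\ref{pir} applies with $\mathcal{Y}=\Fun(\cD^{m-1},\cC)$.
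\end{proof}

\subsection{Proof of the rectification theorem}
Let $\cX_0\subset\cX$ be the smallest full subcategory that contains the cells and is closed under colimits. It is presentable. Let $P$ be the localization of $\cX_0$ at the maps $C\to *$ with $C$ a degenerate cell. By Proposition~\ref{local}, $\mathsf{M}$ is $P$-local.

Each $\omega_\pi$ takes cells to cells and preserves colimits in each variable, so it restricts to $\cX_0$. If all variables but one are fixed at cells, it takes degenerate cells to degenerate cells and therefore preserves $P$-equivalences. Since $P$-equivalences are closed under colimits, the same holds when the other variables are any objects of $\cX_0$. If $\pi$ is not a bijection, then $\omega_\pi$ takes all cells to degenerate cells, so all of its values on $\cX_0$ are $P$-acyclic.

Lemma~\ref{cofiber} now shows that $\bD$, $\bE$, and $\bA$ restrict to $\cX_0$, that $\bE$ preserves $P$-equivalences, and that $\bD Z$ is $P$-acyclic for all $Z\in\cX_0$. The map $\bE Z\to\bA Z$ is a pushout of $\bD Z\to *$, so it is a $P$-equivalence. It follows that $\bA$ also preserves $P$-equivalences.

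The monoidal $\infty$-category of endofunctors of $\cX_0$ that preserve $P$-equivalences acts on $\cX_0$ compatibly with $P$. By \cite[Proposition 2.2.1.9]{HA}, it acts on the local objects, with $\mathbb{T}$ acting as $P\mathbb{T}$. Moreover, if $\mathbb{T}$ is a monad, then the $P\mathbb{T}$-algebras are exactly the $\mathbb{T}$-algebras whose underlying objects are local. We have just seen that $P\bE\to P\bA$ is an equivalence of monads. Restriction is therefore an equivalence from local $\bA$-algebras to local $\bE$-algebras. In particular $\mathsf{M}$ is the restriction of an $\bA$-algebra. This proves Theorem~\ref{rectify}.\qed

\section{The construction of $\sF$-$G$-rings}\label{bar}

\subsection{The operad that acts on fixed points}
A \emph{prering} is a functor $A$ from $\sF$ to based simplicial $G$-sets with a natural, associative, and commutative product $A(J)\sma A(J')\to A(J\sma J')$. We do not ask for a unit, and we do not ask that $A(*)$ be a point.

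Consider the pairs $\tau=(H,J)$, where $H\subset G$ and $J$ is an object of $\sF$ with an action of $H$. Put $O_\tau=G/H$. We view $J$ as the $G$-equivariant family $(J_x)_{x\in O_\tau}$ of fibers of $G\times_HJ\to G/H$. Define
\[ (\bU A)_\tau=A(J)^H, \]
and think of its simplices as equivariant families $(a_x)_{x\in O_\tau}$ with $a_x\in A(J_x)$.

\begin{defn}
The operad $\sQ$ has the pairs $\tau$ as its colors. For $k\geq 1$, an operation $(\tau_1,\dots,\tau_k)\to\tau$ consists of a $G$-map $f\colon\coprod_sO_{\tau_s}\to O_\tau$ and an equivariant family of based maps
\[ \phi_z\colon\bigwedge_{x\in f^{-1}(z)}J_x\longrightarrow J_z,\qquad z\in O_\tau. \]
Operations compose by composing the maps $f$ and substituting the maps $\phi$.
\end{defn}

The formula $z\mapsto(\phi_z)_*\prod_{f(x)=z}a_x$ makes $\bU A$ a strict $\sQ$-algebra. This structure records the functoriality of $A$, its products, and its norms. It does not record the inclusions of fixed points.

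\subsection{The bar construction}

\begin{prop}\label{elm}
For each alternating $\sQ$-algebra $Z$ there are a prering $A$ and a weak equivalence $\bU A\to Z$ of strict $\sQ$-algebras.
\end{prop}

\begin{proof}
We work with sets and apply everything degreewise. Regard $\bU$ as a functor to families of based sets, and let $\bP$ be its left adjoint. Explicitly, call the elements $y\in Y_\tau$ other than the basepoints the \emph{generators} of a family $Y$. Let $\widetilde Y$ be the $G$-set that has one copy $O_y$ of $O_\tau$ for each generator $y\in Y_\tau$. It carries a family $(J_x)$. An element of $(\bP Y)(J)$ other than the basepoint is an isomorphism class of triples $(\Lambda,\xi,\phi)$. Here $\Lambda$ is a nonempty finite set, $\xi\colon\Lambda\to\widetilde Y$ is a function, and $\phi\colon\bigwedge_{\lambda\in\Lambda}J_{\xi(\lambda)}\to J$ is a based map. The product is given by disjoint union.

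Let $\bC=\bU\bP$. We construct a map of monads $\bC\to\bA$, where $\bA$ is now the free alternating $\sQ$-algebra monad on based sets. An element $a\in(\bC Y)_\tau$ other than the basepoint is an equivariant family of classes $(\Lambda_z,\xi_z,\phi_z)$, $z\in O_\tau$. For a generator $y$ and a point $x\in O_y$, put
\[ m_y(a)=\sum_{z\in O_\tau}|\xi_z^{-1}(x)|. \]
By equivariance this does not depend on $x$, and it is positive for at least one $y$. Call $a$ \emph{multilinear} if $m_y(a)\leq 1$ for all $y$. In that case the $\xi_z$ are injections whose images partition the union of the $O_y$ with $m_y(a)=1$. These images are the fibers of a $G$-map to $O_\tau$, and the $\phi_z$ form an equivariant family. Thus a multilinear element is the same thing as an operation of $\sQ$ applied to distinct generators, that is, an element of $\bA Y$ other than the basepoint. Define $\bC Y\to\bA Y$ by sending all other elements to the basepoint.

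If $b\in\bC\bC Y$ has product $\bar b\in\bC Y$, then counting gives
\[ m_y(\bar b)=\sum_am_a(b)\,m_y(a), \]
where $a$ runs over the generators of the family $\bC Y$. Hence $\bar b$ is multilinear if and only if $b$ is multilinear and the elements $a$ that occur in $b$ are multilinear and have no generators in common. This is exactly the condition that the image of $b$ in $\bA\bA Y$ have a product other than the basepoint. When it holds, both products are given by composition in $\sQ$. The same count gives naturality in $Y$, and units are clearly preserved. We therefore have a map of monads. It is compatible with the maps to $\bC$ and $\bA$ from the free strict $\sQ$-algebra monad.

Thus $Z$ is a $\bC$-algebra. Let $A=B(\bP,\bC,Z)$ be the two-sided bar construction, realized by taking the diagonal. The functor $\bU$ commutes with diagonals, so $\bU A=B(\bC,\bC,Z)$. Its augmentation to $Z$ is a map of $\bC$-algebras, and it is a weak equivalence by the extra degeneracy argument \cite[\S9]{May}.
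\end{proof}

Let $\Orb$ be the orbit category of $G$. Let $\sQ_0$ be the operad whose colors are the orbits and whose operations are the nonempty lists of $G$-maps with a common target. By \cite[Theorem 2.4.3.18]{HA},
\[ \Alg_{\sQ_0}(\cD)\simeq\Fun(\Orb,\CAlg^{\mathrm{nu}}(\cD)), \]
where $\CAlg^{\mathrm{nu}}$ denotes nonunital commutative algebras. Forgetting $J$ gives a map $\sQ\to\sQ_0$, and taking $J=S^0$ gives a section of it. For a commutative $G$-semigroup with zero $M$, let $\underline M(O)$ be the space of $G$-maps $O\to M$. Multiplication over fibers makes $\underline M$ a strict $\sQ_0$-algebra, with $\underline M(G/H)=M^H$.

\begin{cor}\label{input}
For each functor $I\colon\Orb\to\CAlg^{\mathrm{nu}}(\cD)$ there is a prering $A$ with $A(*)=*$ that has the following properties.
\begin{enumerate}
\item[(i)] $A(J)^H\simeq\Theta(I(G/H)\sma J^H)$, naturally in the finite based $H$-set $J$.
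\item[(ii)] The semigroup $M=A(S^0)$ satisfies $F\underline M\simeq I$ as functors from $\Orb$ to $\CAlg^{\mathrm{nu}}(\cD)$.
\end{enumerate}
\end{cor}

\begin{proof}
The family $\bU({}^\bullet S^0)$, with values $J^H$, is a $\sQ$-algebra in based sets. Its colorwise smash product with the pullback of $I$ to $\sQ$ is a $\sQ$-algebra in $\cD$, with values $I(G/H)\sma J^H$. Apply Theorem~\ref{rectify} and then Proposition~\ref{elm} to it. We obtain a prering $A$ such that $\bU A$ is equivalent to $\Theta$ of this algebra. Restricting to unary operations gives (i). Restricting to $\sQ_0$ and using Proposition~\ref{monoidal} gives (ii).

By (i), all fixed point spaces of $A(*)$ are contractible. The maps $A(*)\to A(J)$ are split injections, and their images form an ideal. We may thus replace $A(J)$ by $A(J)/A(*)$ without changing $\bU A$ up to weak equivalence.
\end{proof}

\section{The proofs of the realization theorems}\label{proofs}

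\subsection{The comparison of rings with diagrams of geometric fixed points}
For a commutative ring $G$-spectrum $R$, the multiplication makes $S\mapsto R^{\sma S}$ a symmetric monoidal functor on finite $G$-sets under disjoint union. These indexed smash powers have their derived homotopy types when $R$ is cofibrant \cite[Appendix B]{HHR} and when $R$ is a suspension spectrum. Applying $L\Phi^G$ and restricting to orbits gives a functor
\[ \Psi\colon\Com_G\longrightarrow\Fun(\Orb,\CAlg(\cD)). \]
The diagonal equivalence of \cite{HHR} identifies $\Psi(R)(G/H)$ with $L\Phi^HR$, and the maps in the diagram are the norms. Since $\Phi^G\Sigma_G^\infty\simeq\Sigma^\infty(-)^G$ as symmetric monoidal functors, a commutative $G$-monoid with zero $N$ satisfies
\begin{equation}\label{psiN}
\Psi(\Sigma_G^\infty N)\simeq F\underline N.
\end{equation}

Let $\Orb^\times$ be the groupoid of orbits, and let $\psi\colon\Sp_G\to\Fun(\Orb^\times,\cD)$ send $X$ to the spectra $L\Phi^HX$ with their actions of the Weyl groups $WH$. We have $U'\Psi\simeq\psi U$, where $U$ and $U'$ are the forgetful functors. The next lemma is the $T(n)$-local version of a splitting proved $K(n)$-locally by Glasman \cite[\S4]{Gla}.

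\begin{lem}\label{split}
The functor $\psi$ has a fully faithful right adjoint $\psi_*$.
\end{lem}

\begin{proof}
The adjoint exists since $\psi$ preserves colimits. By adjunction,
\[ (\psi_*\psi X)^K\simeq\prod_{(H)}\big(D((G/K)^H_+)\sma L\Phi^HX\big)^{hWH}. \]
Say that $X$ is concentrated at $H$ if its geometric fixed points vanish away from the conjugates of $H$. For such $X$ we have $X^K\simeq(D((G/K)^H_+)\sma\Phi^HX)_{hWH}$. The unit $X\to\psi_*\psi X$ is given on $K$-fixed points by localization followed by the norm from homotopy orbits to homotopy fixed points. Kuhn \cite{Kuh04} proved that this norm is a $T(n)$-equivalence for every action of a finite group on a $T(n)$-local spectrum.

Isotropy separation gives every $G$-spectrum a finite filtration with concentrated quotients, so the unit is a $T(n)$-equivalence for all $X$. That is, $\psi$ takes the unit to an equivalence. Every spectrum with an action of $WH$ is $\Phi^H$ of a $G$-spectrum concentrated at $H$, so $\psi$ is essentially surjective. By the triangle identity, the counit is an equivalence.
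\end{proof}

\begin{prop}\label{compare}
If $\Psi R\simeq\Psi R'$, then $R$ and $R'$ are $T(n)$-equivalent.
\end{prop}

\begin{proof}
We follow the method of \cite{Wim}, and we use some standard facts about $\Com_G$ \cite{HHR,Wim,LLP}. It is presentable, its coproduct is the smash product, and $U$ preserves sifted colimits. The left adjoint of $U$ is
\[ \Sym X=\bigvee_{k\geq 0}(E_G\Sigma_k)_+\sma_{\Sigma_k}X^{\sma k}, \]
where $E_G\Sigma_k$ is universal for the subgroups of $G\times\Sigma_k$ that meet $\Sigma_k$ trivially. Since each $L\Phi^H$ is symmetric monoidal and preserves colimits, $\Psi$ preserves finite coproducts and sifted colimits. It therefore has a right adjoint $\Psi_*$.

Let $\Sym'$ be the left adjoint of $U'$. We claim that the canonical map $\Sym'\psi X\to\Psi\Sym X$ is an equivalence. The usual formula for the fixed points of the orbits of a free action gives
\[ \Phi^H\Sym X\simeq\bigvee_S\big(\Phi^H(X^{\sma S})\big)_{h\mathrm{Aut}_H(S)}, \]
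where $S$ runs over the isomorphism classes of finite $H$-sets. On the other side, $(\Sym'Y)(G/H)$ is the free commutative algebra on the colimit of $Y(O)$ over the groupoid of orbits $O\to G/H$. It is thus the sum, over the same $S=\coprod_sH/K_s$, of the homotopy orbits of $\bigotimes_sY(G/K_s)$. For $Y=\psi X$, this tensor product is $L\Phi^H(X^{\sma S})$. The canonical map is induced on it by the product $X^{\sma S}\to\Sym X$, so it matches the corresponding summands. This proves the claim.

Passing to right adjoints gives $U\Psi_*\simeq\psi_*U'$. Under this equivalence, $U'$ takes the counit of $(\Psi,\Psi_*)$ to the counit of $(\psi,\psi_*)$. The latter is an equivalence by Lemma~\ref{split}, and hence so is the former. The unit of $(\Psi,\Psi_*)$ is therefore a $T(n)$-equivalence, and
\[ R\longrightarrow\Psi_*\Psi R\simeq\Psi_*\Psi R'\longleftarrow R' \]
is the required chain.
\end{proof}

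\subsection{Proof of realization at one height}
Let $R$ be augmented. Then $\Psi R$ is a diagram of augmented algebras, so it is obtained by adjoining a unit to a diagram $I\colon\Orb\to\CAlg^{\mathrm{nu}}(\cD)$ \cite[Proposition 5.4.4.10]{HA}. Take $A$ and $M$ as in Corollary~\ref{input}, and let $N=S^0\vee M$ be the result of adjoining a unit to $M$. Then $\underline N=S^0\vee\underline M$, and \eqref{psiN} gives
\[ \Psi(\Sigma_G^\infty N)\simeq\one\oplus F\underline M\simeq\one\oplus I\simeq\Psi R. \]
By Proposition~\ref{compare}, $\Sigma_G^\infty N$ is $T(n)$-equivalent to $R$. The zero ring comes from $N=*$.

Conversely, let $N$ be any commutative $G$-monoid with zero. If $1\neq 0$ in $\pi_0N$, send the components that are invertible in $\pi_0N$ to $1$ and the others to $0$. This is a $G$-map of monoids $N\to S^0$, so $\Sigma_G^\infty N$ is augmented. If $1=0$ in $\pi_0N$, the norm $N\to N^H$ takes a path from $1$ to $0$ to such a path in $N^H$. Multiplication by this path contracts $N^H$, so $\Sigma_G^\infty N\simeq 0$. This proves Theorem~\ref{one}.\qed

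\subsection{Proof of realization at all heights}
First fix $p$ and $n$, and let $I$, $A$, $M$, and $N$ be constructed as above from $R_{p,n}$. Sending $j\sma m$ to the image of $m$ under $j\colon S^0\to J$ defines a map of prerings ${}^\bullet M\to A$. We compute its effect on geometric fixed points.

Let $\rho$ be the regular representation of $H$. The spectrum $\Phi^HA(\sph)$ has $k$th space $A(S^{k\rho})^H$. The sphere $S^{k\rho}$ is the realization of the degreewise finite simplicial $H$-set $(S^k_\bullet)^{\sma H}$, whose fixed point set is $S^k_\bullet$. By Corollary~\ref{input}(i), $A(J^H)^H\to A(J)^H$ is a weak equivalence for each finite based $H$-set $J$. Hence $A(S^k)^H\to A(S^{k\rho})^H$ is a weak equivalence. Therefore
\[ \Phi^HA(\sph)\simeq Y(\sph),\qquad\text{where }Y(J)=\Theta(I(G/H)\sma J), \]
and $\Phi^H$ takes the map $\Sigma_G^\infty M\to A(\sph)$ to the map $\Sigma^\infty Y(S^0)\to Y(\sph)$. By Proposition~\ref{purify}, $\Sigma_G^\infty M\to A(\sph)$ is a $T(n)$-equivalence at $p$, and $A(\sph)$ is acyclic for the telescopes at all other primes and positive heights.

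Now let $p$ and $n$ vary, and attach them as subscripts. Define
\[ X={}^\bullet S^0\vee\bigvee_{p,n}A_{p,n}. \]
Let ${}^\bullet S^0$ act as the unit, and let the product of two different summands $A_{p,n}$ be zero. This makes $X$ a commutative $\sF$-$G$-ring, and we have maps of rings ${}^\bullet N_{p,n}\to X$. By Theorem~\ref{machine}, the composite
\begin{equation}\label{final}
\Sigma_G^\infty N_{p,n}\xrightarrow{\ \mu\ }\bS_G({}^\bullet N_{p,n})\longrightarrow\bS_GX
\end{equation}
is a map of commutative ring $G$-spectra. Following it by the equivalence $\varepsilon$ gives the evident map
\[ S_G\vee\Sigma_G^\infty M_{p,n}\longrightarrow S_G\vee\bigvee_{q,m}A_{q,m}(\sph). \]
By the previous paragraph, \eqref{final} is a $T(n)$-equivalence at $p$. Its source is $T(n)$-equivalent to $R_{p,n}$ by the proof of Theorem~\ref{one}. This proves Theorem~\ref{all}.\qed

\section{Examples}\label{examples}

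Theorem~\ref{all} applies to $S_G\times R$ when $R$ is $KU_G$, $MU_G$, or any other commutative ring $G$-spectrum. It also applies to the free $E_\infty$ ring of Lawson's counterexample, which is augmented. For the rest of this section, $G$ is trivial.

\subsection{A Snaith theorem for all local rings}

\begin{cor}\label{snaith}
Let $R$ be a $T(n)$-local $E_\infty$ ring, with or without unit. There is a simply connected commutative topological semigroup $M$ with zero, in which $x^2=0$ for all $x$, such that
\[ L_{T(n)}\Sigma^\infty M\simeq R \]
as nonunital $E_\infty$ rings. If $R$ is $K(n)$-local, then also $L_{K(n)}\Sigma^\infty M\simeq R$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{rectify} to the nonunital commutative operad. For the last statement, recall that $K(n)$-local spectra are $T(n)$-local.
\end{proof}

When $R$ has a unit, $F(S^0\vee M)\simeq\one\times R$. Thus $R$ is obtained from a localized monoid algebra by inverting one element, as $KU$ is in \cite{Sna}. There is no conflict with the structure of connected commutative monoids, since the unit of $S^0\vee M$ is an isolated point.

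Other operads give strict models for modules, algebras, and diagrams. For example, the Morava stabilizer group, taken with the discrete topology, acts by semigroup automorphisms on such a model $M$ of Lubin--Tate theory, and it induces the usual action. We can even apply Theorem~\ref{rectify} to the operad of a small symmetric monoidal category of cofibrant symmetric spectra. We obtain a functor $\theta$ from that category to based simplicial sets, with strictly associative and commutative products $\theta E\sma\theta E'\to\theta(E\sma E')$, such that $F\theta E\simeq LE$ multiplicatively.

\subsection{Strict elements}
Let $S[t]=\Sigma^\infty_+\mathbb{N}$. The space of \emph{strict elements} of an $E_\infty$ ring $R$ is $\Map_{\CAlg}(S[t],R)$, based at zero. Strict \emph{units} are scarce. For Lubin--Tate theory of height $n$ over an algebraically closed field, they have homotopy only in degrees $0$ and $n+1$ \cite{BSY}. The component of zero behaves quite differently.

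\begin{cor}
For $T(n)$-local $E_\infty$ rings $R$, the map
\[ \Phi_n\Map_{\CAlg}(S[t],R)\longrightarrow\Phi_n\Omega^\infty R\simeq R \]
has a natural section. Thus every $v_n$-periodic class of $R$ comes from strict elements.
\end{cor}

\begin{proof}
Let $M\simeq\Theta R$ be the semigroup of Corollary~\ref{snaith}, which is natural in $R$ by Theorem~\ref{rectify}. Its underlying space is the derived space of maps to $M$ from the free semigroup with zero $\{0,t,t^2,\dots\}$. Applying $F$ to such maps factors the map $\Theta R\to\Omega^\infty R$ adjoint to $F\Theta R\simeq R$ through $\Map_{\CAlg}(S[t],R)$. The composite $R\to\Phi_n\Theta R\to\Phi_n\Omega^\infty R$ is the unit of the adjunction $(F\Theta,\Phi_n\Omega^\infty)$, which is an equivalence.
\end{proof}

\subsection{The limits of the theorems}
Theorem~\ref{all} fails if we allow only inputs of the form ${}^\bullet N$. Suppose that $\Sigma^\infty N$ were $T(n)$-equivalent to $S\times KU$ for both $n=1$ and $n=2$. The cofiber of the unit $S^0\to N$ would be a space that is $K(2)$-acyclic but not $K(1)$-acyclic. Bousfield \cite{Bou99} proved that there is no such space. The higher levels of the $\sF$-space $X$ are therefore essential.

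Theorem~\ref{all} prescribes the localizations one at a time. It says nothing about the rationalization or about how the heights are glued together, and Lawson's theorem shows that we cannot ask for an integral equivalence. As in the suspension spectrum example of \cite{GMMO}, our inputs are not special. Finally, Theorem~\ref{rectify} exhibits $T(n)$-local algebras as a retract of strict ones. We do not claim that the two homotopy theories are equivalent.

\end{document}
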